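\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{axiom}{Axiom}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathsf{C}}
\newcommand{\sC}{\mathsf{sC}}
\newcommand{\st}{\mathsf{Set}}
\newcommand{\tn}{\tau_n}

\title{Descent for $n$-bundles by unique lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Wolfson proved that a local $n$-bundle on an $(n+1)$-hypercover of a Lie
  $\infty$-groupoid descends to an $n$-stack on the base. We give a short
  proof by reducing to ordinary descent along a cover. Unique lifting of
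  homotopies equips the bundle with a descent datum in all simplicial degrees
  at once, and the degreewise quotient is the required $n$-stack.
\end{abstract}

\maketitle

\section{Introduction}
Paths lift uniquely to a covering space, and this is why transport between its
fibers satisfies a cocycle condition. Duskin \cite{Dus} and Glenn \cite{Gle}
studied a higher analogue of covering spaces, namely Kan fibrations in which
horns of dimension greater than $n$ fill uniquely. Following the work of
Henriques \cite{Hen} on Kan simplicial manifolds, Wolfson \cite{W} developed
the theory of such maps, which he calls $n$-stacks, in a general category with
covers.

His main result \cite[Theorem 5.7]{W} concerns a local $n$-bundle
$p\colon E\to U$ and an $(n+1)$-hypercover $f\colon U\to X$. It states that
the $n$-strictification $\tn(fp)$ exists, and it yields finite dimensional
models of the string $2$-group. The proof, the only one we know of, has three
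stages. Higher morphism spaces are constructed and analyzed by means of joins.
The strictification is then assembled from a quotient in degree $n$: its
missing face maps are obtained from a tower of $n+3$ horn fillings, after which
its horn conditions are verified. Finally, the quotient in degree $n$ is shown
to exist. Descent along hypercovers for bundles of simplicial sheaves, where
one works up to weak equivalence and representability is not at issue, is
treated by Nikolaus, Schreiber and Stevenson \cite{NSS}.

We show that the argument for covering spaces makes the first two stages
unnecessary. Let $U\to V\to X$ be the factorization of $f$ through its relative
$(n-1)$-coskeleton. By unique lifting there is a \emph{simplicial} transport
map
\[
  E\times_VU\longrightarrow E,
\]
and it satisfies the cocycle condition. We may therefore descend each $E_k$
along the cover $U_k\to V_k$, just as one descends a fiber bundle. The
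quotients form a simplicial object because transport is simplicial. Their
horns fill uniquely above dimension $n$ because this can be checked after
pulling back to $U$. We also learn that $E$ is isomorphic to the pullback of
its strictification along $U\to V$.

\subsection*{Outline}
Section \ref{sec:stacks} fixes the setting, which is that of \cite{W}. In
Section \ref{sec:lift} we prove the unique lifting property. This is the
classical covering homotopy argument \cite[Chapter IV]{GZ}, with attention paid
to the dimensions of the horns. Our use of it is in the spirit of the local
triviality of minimal fibrations \cite{BGM}. Section \ref{sec:stric} recalls
strictification and constructs $V$. Factoring a hypercover through its
coskeleta is a standard device (see \cite{DHI}), and $V$ appears in
\cite[Proposition 4.6]{W} as the strictification of $f$.

In Section \ref{sec:descent} we prove the descent theorem (Theorem
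\ref{thm:desc}). To check that our equivalence relations are regular we write
them as graphs, an idea which Wolfson uses in degree $n$. No result of
\cite{W} is used in the proofs.

\section{Higher Stacks}\label{sec:stacks}
Fix an integer $n\ge0$. Let $\C$ be a category with a subcategory of maps,
called \emph{covers}, subject to the following axioms.

\begin{axiom}\label{ax:term}
  There is a terminal object $\ast$, and all maps to it are covers.
\end{axiom}
\begin{axiom}\label{ax:pb}
  A cover can be pulled back along any map, and the result is a cover.
\end{axiom}
\begin{axiom}\label{ax:cancel}
  If $b$ and $ab$ are covers, so is $a$.
\end{axiom}
\begin{axiom}\label{ax:epi}
  Every cover is the coequalizer of its kernel pair.
\end{axiom}

The basic example is that of smooth manifolds and surjective submersions.

We form limits in presheaves on $\C$, and say that a limit \emph{exists} when
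it is representable. Elements are always $T$-points, for an arbitrary $T\in\C$.
A map of presheaves is called a cover if its pullback to every object of $\C$
is a cover in $\C$. Such maps include the isomorphisms and are stable under
composition and pullback. A presheaf which covers an object of $\C$ is
representable.

By Axioms \ref{ax:pb} and \ref{ax:epi}, limits of objects of $\C$ are sheaves
for the topology generated by the covers. Hence \emph{isomorphisms are local}:
a map between such limits, lying over $W\in\C$, is invertible if its pullback
along a cover $W'\to W$ is invertible.

Let $g\colon A\to B$ be a map in the category $\sC$ of simplicial objects. For
a simplicial subset $K\subset\Delta^k$, put
\[
  K(g)=\hom(K,A)\times_{\hom(K,B)}B_k .
\]
Restriction gives the matching maps and, for $k>0$, the horn maps
\[
  \mu_k(g)\colon A_k\to M_k(g):=\partial\Delta^k(g),\qquad
  \lambda^k_i(g)\colon A_k\to\Lambda^k_i(g).
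\]
When $B=\ast$ we write $A$ in place of $g$. Two rules follow directly from the
definition, and both hold equally for $\mu_k$.
\begin{itemize}
\item[(P)] If $g'$ is the pullback of $g$ along $B'\to B$, then
  $\lambda^k_i(g')$ is the pullback of $\lambda^k_i(g)$ along $B'_k\to B_k$.
\item[(C)] For a composite, $\lambda^k_i(gg')$ is $\lambda^k_i(g')$ followed by
  a pullback of $\lambda^k_i(g)$.
\end{itemize}

\begin{definition}
  An object $X\in\sC$ is a \emph{Lie $\infty$-groupoid} if all
  $\lambda^k_i(X)$ are covers in $\C$. A map $g$ of Lie $\infty$-groupoids is
  \begin{enumerate}
  \item an \emph{$\infty$-stack} if all $\lambda^k_i(g)$ are covers in $\C$,
    and an \emph{$n$-stack} if moreover they are invertible for $k>n$;
  \item a \emph{hypercover} if all $\mu_k(g)$ are covers in $\C$, and an
    \emph{$n$-hypercover} if moreover they are invertible for $k\ge n$.
  \end{enumerate}
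\end{definition}

The next lemma is standard; compare \cite[Section 2]{Hen} and
\cite[Section 2.1]{Zhu}. Together with (C), it shows that hypercovers and
composites of $\infty$-stacks are $\infty$-stacks.

\begin{lemma}\label{lemma:cells}\mbox{}
  \begin{enumerate}
  \item If $f$ is a hypercover and $K\subset L\subset\Delta^k$, then
    $L(f)\to K(f)$ is a cover.
  \item Let $g\colon A\to X$ be a map in $\sC$ to a Lie $\infty$-groupoid. If
    all $\lambda^k_i(g)$ are covers of presheaves, then $A$ is a Lie
    $\infty$-groupoid and $g$ is an $\infty$-stack.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), we may assume that $L$ is obtained from $K$ by attaching one
  $j$-simplex. The map is then a pullback of $\mu_j(f)$.

  For (2), the maps $\lambda^k_i(A)$ are covers by (C), so only the existence
  of the horn objects is in question. Build $\Lambda^k_i$ from the vertex $i$
  by adding the proper faces of $\Delta^k$ through $i$, in order of dimension.
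  Each is attached along a horn. Thus $\Lambda^k_i(A)\to A_0$ is a cover. So is
  $\Lambda^k_i(g)\to\Lambda^k_i(A)$, being a pullback of $\lambda^k_i(X)$.
  Hence both objects exist.
\end{proof}

\section{Unique Lifting in Higher Stacks}\label{sec:lift}

\begin{definition}
  A simplicial map $r$ is \emph{concentrated in degree $n$} if $\mu_k(r)$ is
  invertible for all $k\ne n$.
\end{definition}

By (P) and (C), this property is stable under pullback and composition.

\begin{proposition}\label{prop:lift}
  Let $r\colon B\to A$ be a map in $\sC$ concentrated in degree $n$, let $s$ be
  a section of $r$, and let $p\colon E\to U$ be an $n$-stack. Then every
  commuting square
  \[
    \xymatrix{
      A \ar[r]^{\alpha} \ar[d]_{s} & E \ar[d]^{p}\\
      B \ar[r]_{\beta} \ar@{-->}[ur]^{\ell} & U }
  \]
  has exactly one diagonal filler $\ell$.
\end{proposition}
\begin{proof}
  We pass to $T$-points; uniqueness will make the fillers natural in $T$. So we
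  work with simplicial sets, and assume of $p$ only that $\lambda^k_i(p)$ is
  bijective for $k>n$. Regard $A$ as a subset of $B$ by means of $s$.

  By induction on $k$, the map $r_k$ is bijective for $k<n$. Therefore
  $\mu_n(r)$ is the map $r_n$, which is surjective because it has a section.
  All matching maps of $r$ are thus surjective, so $r$ has the right lifting
  property for all inclusions. Lifting $r\pr_B\colon B\times\Delta^1\to A$, we
  obtain a homotopy $\eta\colon B\times\Delta^1\to B$ from $1_B$ to $sr$ which
  is constant on $A$. In particular,
  \[
    \eta=sr\pr_B\quad\text{on}\quad D:=(B\times\{1\})\cup(A\times\Delta^1).
  \]

  Now $B$ is obtained from $A$ by attaching simplices of dimensions $k\ge n$.
  The prism $\Delta^k\times\Delta^1$ is obtained from
  $(\Delta^k\times\{1\})\cup(\partial\Delta^k\times\Delta^1)$ by attaching the
  simplices $((0,0),\dots,(j,0),(j,1),\dots,(k,1))$ along the horns
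  $\Lambda^{k+1}_{j+1}$, for $j=0,\dots,k$ in turn \cite[Tag 00TH]{Ker}. So
  $B\times\Delta^1$ is obtained from $D$ by filling horns of dimension greater
  than $n$. It follows that there is a unique map
  $\theta\colon B\times\Delta^1\to E$ with
  \begin{equation}\label{eq:theta}
    p\theta=\beta\eta,\qquad \theta|_D=\alpha r\pr_B .
  \end{equation}
  The restriction $\theta_0$ of $\theta$ to $B\times\{0\}$ is a filler. If
  $\ell$ is any filler, then $\ell\eta$ satisfies \eqref{eq:theta}. Hence
  $\ell\eta=\theta$ and $\ell=\theta_0$.
\end{proof}

\section{Strictification}\label{sec:stric}
An \emph{orbit space} of a pair of parallel arrows in $\C$ is a coequalizer
which is a cover. For an $\infty$-stack $g\colon E\to X$, consider the presheaf
of fiberwise homotopies rel boundary between $n$-simplices,
\[
  H(g)=\{z\in E_{n+1}\mid gz=gs_nd_nz,\ \ d_iz=d_is_nd_nz\text{ for }i\le n\}.
\]
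The pair $d_n,d_{n+1}\colon H(g)\rightrightarrows E_n$ consists of the edges
and vertices of the higher morphism space $P^{\ge n}(g)$ of \cite{W}. Its orbit
space is accordingly denoted $\pi_0(P^{\ge n}(g))$.

\begin{definition}[{\cite[Section 4]{W}}]\label{def:tn}
  The \emph{$n$-strictification} $\tn(g)\colon\tn(E,g)\to X$ is given by the
  following prescription, when it makes sense in $\C$. In degrees $k<n$, take
  $E_k$. In degree $n$, take $\pi_0(P^{\ge n}(g))$. In degree $n+1$, take the
  relative $\Lambda^{n+1}_1$-horns of these data, with missing face induced by
  $d_1\colon E_{n+1}\to E_n$. In higher degrees, take the $(n+1)$-coskeleton
  relative to $X$.
\end{definition}

We will not have to carry out this prescription, because its result is easy to
recognize.

\begin{lemma}\label{lemma:rec}
  Suppose that $g$ factors as $E\xrightarrow{q}F\xrightarrow{\tau}X$, where
  $\tau$ is an $n$-stack, every $q_k$ is a cover, $q_k$ is invertible for
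  $k<n$, and $q_n$ is the orbit space of $H(g)\rightrightarrows E_n$. Then
  $\tn(g)$ exists and is isomorphic to $\tau$.
\end{lemma}
\begin{proof}
  The object $F$ is as prescribed up to degree $n$, and $\lambda^{n+1}_1(\tau)$
  identifies $F_{n+1}$ with the prescribed horn object. The simplicial
  operators of $F$ are induced by those of $E$, as each $q_k$ is an
  epimorphism. It remains to see that $\mu_k(\tau)$ is invertible for $k>n+1$.
  Given an element of $M_k(\tau)$, fill its zeroth horn; this can be done in
  exactly one way. The zeroth face of the filler has the same boundary and the
  same image in $X$ as the given zeroth face. Since $k-1>n$, the two are equal.
\end{proof}

Now let $f\colon U\to X$ be an $(n+1)$-hypercover. Its relative
$(n-1)$-coskeleton $V$ is defined by
\[
  V_k=(\Sk_{n-1}\Delta^k)(f),
\]
where $\Sk_{n-1}$ denotes the $(n-1)$-skeleton, which is empty if $n=0$. The
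inclusions $\emptyset\subset\Sk_{n-1}\Delta^k\subset\Delta^k$ factor $f$ as
\[
  U\xrightarrow{\ h\ }V\xrightarrow{\ v\ }X .
\]

\begin{lemma}\label{lemma:V}\mbox{}
  \begin{enumerate}
  \item Each $V_k$ exists, and $h_k$ is a cover, invertible for $k<n$.
  \item The map $h$ is concentrated in degree $n$, and $\lambda^k_i(v)$ is
    invertible for $k>n$.
  \item Every $w\in H(f)$ satisfies $hw=hs_nd_nw$, and $(d_n,d_{n+1})$ is an
    isomorphism $H(f)\cong U_n\times_{V_n}U_n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both $v_k$ and $h_k$ are covers by Lemma \ref{lemma:cells}(1), and
  $\Sk_{n-1}\Delta^k=\Delta^k$ for $k<n$. This gives (1), and shows that
  $\mu_k(h)$ is invertible for $k<n$.

  Since $\Sk_{n-1}$ preserves colimits, every simplicial set $K$ satisfies
  \[
    \hom(K,V)=\hom(\Sk_{n-1}K,U)\times_{\hom(\Sk_{n-1}K,X)}\hom(K,X).
  \]
  If $\Sk_{n-1}\Delta^k\subset K\subset\Delta^k$, it follows that $K(v)=V_k$,
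  and hence that $K(h)=K(f)$. For $k>n$, we take $K=\Lambda^k_i$ and
  $K=\partial\Delta^k$ to obtain (2).

  The simplices $hw$ and $hs_nd_nw$ have the same image under
  $\lambda^{n+1}_{n+1}(v)$, so they are equal. Since $\mu_{n+1}(f)$ is
  invertible, an element of $H(f)$ amounts to a pair $u,u'\in U_n$ for which
  $(d_0s_nu,\dots,d_ns_nu,u';fs_nu)$ lies in $M_{n+1}(f)$. This condition says
  that $u'$ has the same boundary and image in $X$ as $d_{n+1}s_nu=u$, that is,
  $hu'=hu$.
\end{proof}

\section{\texorpdfstring{$n$}{n}-Bundles and Descent}\label{sec:descent}

\begin{definition}
  A \emph{local $n$-bundle} is an $n$-stack $p\colon E\to U$ admitting
  isomorphisms $E_k\cong U_k\times Y_k$ over $U_k$, for some $Y\in\sC$, which
  commute with the degeneracies and with all faces but the last.
\end{definition}

The \emph{regular embeddings} form the least subcategory of $\C$ which contains
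the graph $Z\to Z\times Z'$ of every map $Z\to Z'$ and is stable under pullback
along covers. We call an equivalence relation $R\rightrightarrows Z$ in $\C$
\emph{regular} if its projections are covers and $R\to Z\times Z$ is a regular
embedding. The following is the case of \cite[Axiom 5]{W} which concerns nerves
of equivalence relations.

\begin{axiom}[Godement's Theorem]\label{ax:gode}
  Every regular equivalence relation $R\rightrightarrows Z$ has an orbit space
  $Z\to Z/R$.
\end{axiom}

The orbit space is \emph{effective} if $R\cong Z\times_{Z/R}Z$. This holds for
sets, and also for manifolds, where Godement's theorem makes the set of
equivalence classes into a manifold whenever $R$ is a closed submanifold of
$Z\times Z$ with submersive projections \cite[Part II, III.12]{Ser}. Wolfson
constructs the face maps of $\tn$ under the assumption that $\C$ has
\emph{enough points} \cite[Remark 4.3]{W}. This means that distinct parallel
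arrows are separated by \emph{points}, that is, by functors $\C\to\st$ which
preserve finite limits and colimits and send covers to surjections. Either
assumption will do for us.

\begin{theorem}[Descent for $n$-bundles]\label{thm:desc}
  Assume Axiom \ref{ax:gode}. Let $p\colon E\to U$ be a local $n$-bundle and
  let $f\colon U\to X$ be an $(n+1)$-hypercover.
  \begin{enumerate}
  \item The orbit space $\pi_0(P^{\ge n}(fp))$ exists.
  \item Suppose that $\C$ has enough points, or that the orbit spaces of Axiom
    \ref{ax:gode} are effective. Then $\tn(fp)\colon\tn(E,fp)\to X$ exists in
    $\sC$ and is an $n$-stack. It factors through $V$, and
    $E\cong U\times_V\tn(E,fp)$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Part (1) is the statement established in the proof of \cite[Theorem 5.7]{W}.
  Part (2) contains the conclusion drawn from it by means of
  \cite[Section 4]{W}. The hypothesis of (2) cannot be omitted (Example
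  \ref{ex:eff}).
\end{remark}

Put $R=E\times_VU$. This lies in $\sC$ by Lemma \ref{lemma:V}(1). The descent
datum is supplied by the next lemma.

\begin{lemma}\label{lemma:transport}
  There is a simplicial map $R\to E$, written $(e,u)\mapsto e\cdot u$, such
  that
  \begin{equation}\label{eq:act}
    p(e\cdot u)=u,\qquad e\cdot pe=e,\qquad (e\cdot u)\cdot u'=e\cdot u'.
  \end{equation}
\end{lemma}
\begin{proof}
  The projections $R\times_VU\to R\to E$ are pullbacks of $h$, so they and
  their composite are concentrated in degree $n$. Proposition \ref{prop:lift}
  therefore applies to both squares
  \[
    \xymatrix@C=4.5em{
      E \ar@{=}[r] \ar[d]_{(1,p)} & E \ar[d]^{p}\\
      R \ar[r]_{(e,u)\mapsto u} & U }
    \qquad\qquad
    \xymatrix@C=5em{
      E \ar@{=}[r] \ar[d]_{(1,p,p)} & E \ar[d]^{p}\\
      R\times_VU \ar[r]_-{(e,u,u')\mapsto u'} & U }
  \]
  Define $e\cdot u$ to be the filler of the first. Both $(e\cdot u)\cdot u'$
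  and $e\cdot u'$ are fillers of the second, so they agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:desc}]
  \textbf{Step 1: Form the quotient in each degree.}
  By \eqref{eq:act}, the map
  \[
    R_k\to E_k\times E_k,\qquad (e,u)\mapsto(e,e\cdot u)
  \]
  is an equivalence relation. Its first projection is a pullback of $h_k$, so
  by symmetry both projections are covers. Since $E_k\cong U_k\times Y_k$, the
  map factors as
  \[
    R_k\longrightarrow R_k\times Y_k\cong E_k\times_{V_k}E_k
    \longrightarrow E_k\times E_k .
  \]
  The first arrow is the graph of the $Y_k$-coordinate of $e\cdot u$. The
  second is the pullback of the graph of $1_{V_k}$ along the cover
  $E_k\times E_k\to V_k\times V_k$. The relation is thus regular, and has an
  orbit space $q_k\colon E_k\to F_k$.

  Both maps $R\rightrightarrows E$ are simplicial maps over $V$. Hence the
  $F_k$ form a simplicial object $F$, and $hp$ factors as
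  $E\xrightarrow{q}F\xrightarrow{\bar p}V$.

  \textbf{Step 2: Identify the quotient in degree $n$.}
  Using Lemma \ref{lemma:V}(3), consider the map
  \[
    H(fp)\longrightarrow\{(e,w)\in E_n\times H(f)\mid pe=d_nw\}\cong R_n,
    \qquad z\mapsto(d_nz,pz),
  \]
  where $(e,w)$ corresponds to $(e,d_{n+1}w)\in R_n$. It is injective, because
  $(d_nz,pz)$ determines the image of $z$ under $\lambda^{n+1}_{n+1}(p)$. Given
  $(e,w)$, we have $hw=hps_ne$, so we may put $z=(s_ne)\cdot w$. Then $pz=w$,
  and
  \[
    d_iz=(d_is_ne)\cdot p(d_is_ne)=d_is_ne\quad(i\le n),\qquad
    d_{n+1}z=e\cdot d_{n+1}w .
  \]
  So $z$ lies in $H(fp)$ and maps to $(e,w)$. The map is therefore an
  isomorphism, and it identifies $H(fp)\rightrightarrows E_n$ with
  $R_n\rightrightarrows E_n$. Thus $F_n=\pi_0(P^{\ge n}(fp))$, which proves
  (1).

  \textbf{Step 3: Show that $E\cong U\times_VF$.}
  The equation $e'=e\cdot pe'$ holds for $(e,e')\in E_k\times_{F_k}E_k$. This
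  is clear if $q_k$ is effective. If $\C$ has enough points, the equation may
  be checked after applying a point, and quotients of sets are effective.

  Now pull back $(p,q)\colon E_k\to U_k\times_{V_k}F_k$ along the cover
  $q_k\colon E_k\to F_k$. The result is
  \[
    E_k\times_{F_k}E_k\to R_k,\qquad(e,e')\mapsto(e,pe'),
  \]
  which has the inverse $(e,u)\mapsto(e,e\cdot u)$. Since isomorphisms are
  local, $(p,q)$ is invertible.

  \textbf{Step 4: Check the horn conditions.}
  Put $\tau=v\bar p\colon F\to X$, and let $k>n$. By Step 3 and (P), the
  pullback of $\lambda^k_i(\bar p)$ along the cover $h_k$ is the isomorphism
  $\lambda^k_i(p)$. So $\lambda^k_i(\bar p)$ is invertible. By Lemma
  \ref{lemma:V}(2) and (C), so is $\lambda^k_i(\tau)$.

  In degrees $j<n$, the map $h_j$ is invertible, so $R_j$ is the diagonal
  relation and $q_j$ is invertible. For $0<k\le n$ we therefore have
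  \[
    \Lambda^k_i(\tau)=\Lambda^k_i(fp),\qquad
    \lambda^k_i(\tau)\,q_k=\lambda^k_i(fp).
  \]
  As $fp$ is an $\infty$-stack, Axiom \ref{ax:cancel} shows that
  $\lambda^k_i(\tau)$ is a cover. Hence $\tau$ is an $n$-stack by Lemma
  \ref{lemma:cells}(2), and it is $\tn(fp)$ by Lemma \ref{lemma:rec}.
\end{proof}

We end with two comments on the hypotheses.

\begin{remark}
  The isomorphisms $E_k\cong U_k\times Y_k$ served only to produce the
  quotients in Step 1, and their compatibility with faces and degeneracies was
  never used. For Hausdorff smooth manifolds they can be dispensed with.
  Indeed, $R_k\to E_k\times E_k$ is a closed embedding, because its composite
  with $1\times p$ is the closed embedding
  $E_k\times_{V_k}U_k\to E_k\times U_k$. In that category, as in $\st$, the
  theorem therefore holds for every $n$-stack $p$.
\end{remark}

\begin{example}\label{ex:eff}
  Axioms \ref{ax:term}--\ref{ax:gode} alone do not imply part (2). Let
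  $G=\mathbb{Z}/4$, and let $\C$ consist of the non-empty $G$-sets with no
  orbit of size two, with surjections as covers. All five axioms hold:
  coequalizers are formed in $G$-sets, after which each orbit of size two is
  collapsed to a point.

  Write $N(S)$ for the simplicial object with $N(S)_k=S^{k+1}$, and put
  $Q=G/2G$. Take $n=0$ and
  \[
    X=N(G\sqcup\ast),\qquad U=X\times N(G),\qquad E=U\times Q,
  \]
  with $f$ and $p$ the projections. Then $f$ is a $1$-hypercover. The map $p$
  is a local $0$-bundle whose fiber $Y$ is $\mathbb{Z}/2$ with trivial action,
  the fiber coordinate of $(x,g_0,\dots,g_k,t)$ being $t-g_k$. The orbit space
  $\pi_0(P^{\ge0}(fp))$ is $(G\times Q)\sqcup\ast$, and its fibers over
  $X_0=G\sqcup\ast$ have sizes two and one. But any two vertices of $X$ are
  joined by an edge, so the fibers of a $0$-stack over $X$ all have the same
  size.
\end{example}

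\begin{thebibliography}{99}

\bibitem{BGM}
M.~G. Barratt, V.~K.~A.~M. Gugenheim, and J.~C. Moore, \emph{On semisimplicial
fibre-bundles}, Amer. J. Math. \textbf{81} (1959), 639--657.

\bibitem{DHI}
D.~Dugger, S.~Hollander, and D.~C. Isaksen, \emph{Hypercovers and simplicial
presheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 9--51.

\bibitem{Dus}
J.~Duskin, \emph{Higher-dimensional torsors and the cohomology of topoi: the
abelian theory}, Applications of sheaves, Lecture Notes in Math., vol. 753,
Springer, 1979, pp.~255--279.

\bibitem{GZ}
P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory},
Springer, 1967.

\bibitem{Gle}
P.~G. Glenn, \emph{Realization of cohomology classes in arbitrary exact
categories}, J. Pure Appl. Algebra \textbf{25} (1982), 33--105.

\bibitem{Hen}
A.~Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math.
\textbf{144} (2008), 1017--1045.

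\bibitem{Ker}
J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem{NSS}
T.~Nikolaus, U.~Schreiber, and D.~Stevenson, \emph{Principal $\infty$-bundles:
presentations}, J. Homotopy Relat. Struct. \textbf{10} (2015), 565--622.

\bibitem{Ser}
J.-P. Serre, \emph{Lie algebras and Lie groups}, W.~A. Benjamin, 1965.

\bibitem{W}
J.~Wolfson, \emph{Descent for $n$-bundles}, Adv. Math. \textbf{288} (2016),
527--575; arXiv:1308.1113.

\bibitem{Zhu}
C.~Zhu, \emph{$n$-groupoids and stacky groupoids}, Int. Math. Res. Not. (2009),
no.~21, 4087--4141; arXiv:0801.2057.

\end{thebibliography}

\end{document}
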